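\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\M}{\mathsf M}
\newcommand{\N}{\mathsf N}
\newcommand{\U}{\mathsf U}
\newcommand{\D}{\mathsf D}
\newcommand{\Sn}{\mathsf S}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sc}{Sc}
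\DeclareMathOperator{\SYT}{SYT}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\cl}{cl}

\title[Chow classes of arbitrary matroids]{Chow classes of arbitrary matroids and\\ two-row standard Young tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hamre, Schr\"oter, Vecchi and Verkama proved that the Schubert coefficients of snake and lattice path matroids count standard Young tableaux with prescribed descents. For shapes with at most two rows or two columns we remove the hypothesis on the matroid. To every connected matroid, representable or not, we attach an explicit multiset of snakes, and each of these coefficients counts tableaux with the descent sets of those snakes. The main step is a subtraction-free recursion governed by a Dilworth truncation. A second recursion removes full columns from a shape. Together they give a counting rule for the entire Chow class of every connected matroid of rank or corank at most three.
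\end{abstract}
\maketitle

\section{Introduction}\noindent
The class of a torus orbit closure in the Chow ring of the Grassmannian $G(k,n)$ depends only on the underlying matroid. Fink and Speyer \cite{FS} extended it to a valuative invariant of all matroids $\M$ of rank $k$ on $n$ elements, the \emph{Chow class}
\[
  \Sc(\M)\ =\ \sum_{\eta} d_\eta(\M)\,\sigma_\eta\,.
\]
The integers $d_\eta(\M)$ are the \emph{Schubert coefficients} of $\M$. We index them by the complement $\lambda=\eta^c$ in the $k\times(n-k)$ rectangle, which we call the \emph{shape}. For connected $\M$ the relevant shapes have $n-1$ boxes.

Hamre, Schr\"oter, Vecchi and Verkama \cite{HSVV} showed that the snake matroid $\Sn(\bb)$ of a composition $\bb$ satisfies
\[
  d_{\lambda^c}(\Sn(\bb))\ =\ |\SYT_\lambda(\bb)|\,,
\]
where $\SYT_\lambda(\bb)$ is the set of standard Young tableaux of shape $\lambda$ whose descents are the proper partial sums of $\bb$. Subdividing into snakes, they obtained a counting rule for lattice path matroids. For other matroids their method produces a sum with signs.

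Larson and Stapledon \cite[Corollary~1.10]{LS} have since proved the conjecture of Berget and Fink \cite[Conjecture~9.13]{BF22} that all Schubert coefficients are nonnegative. Their proof uses higher Hodge--Riemann relations and does not provide objects to count. Explicit formulas exist for uniform matroids \cite{Kly}, sparse paving matroids \cite{Ham} and matroids of rank two \cite{EFG}. For arbitrary matroids, two counting formulas are recorded in \cite[Examples~1.7 and~1.8]{LS}. The hook gives the $\beta$-invariant, by a theorem of Speyer \cite{Spe}. The shape $[n-k,k-1]$ counts bases of external activity zero in the \emph{diagonal Dilworth truncation}, by work of Berget and Fink \cite{BF24}. The latter is the result closest to ours. It treats the one two-row shape with a full first row; for the other two-row shapes, the activities of \cite{BF24} give a difference of two counts.

Our main result (Theorem~\ref{thm:rule}) extends the tableau rule to every connected matroid and every two-row shape. We define a finite set of \emph{reductions} of $\M$. A reduction $R$ is a sequence of fewer than $n$ subsets of the ground set, subject to explicit rank conditions. It determines a composition $\bb(R)$ with $k$ parts and an integer $q(R)\geq0$.

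\begin{theorem*}
Let $\M$ be any connected matroid of rank $k$ on $n\geq2$ elements, and let $\lambda=[\lambda_1,\lambda_2]$ be a partition of $n-1$ contained in $k\times(n-k)$. Then
\[
  d_{\lambda^c}(\M)\ =\ \sum_{R}\bigl|\SYT_{[\lambda_1-q(R),\,\lambda_2-q(R)]}(\bb(R))\bigr|\,,
\]
where $R$ ranges over the reductions of $\M$.
\end{theorem*}

The snakes $\Sn(\bb(R))$ do not come from a subdivision of the base polytope. They come from a recursion (Theorem~\ref{thm:recursion}) that expresses the two-row part of the Chow class, without signs, through minors of $\M$. The counted objects can be recognized in polynomial time from a rank oracle. The proof uses no Hodge theory and does not depend on \cite{LS}.

The identity behind this recursion also removes full columns from a shape (Theorem~\ref{thm:columns}). This leads to the following statement (Corollary~\ref{cor:shapes}).

\begin{theorem*}
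Let $\M$ be a connected matroid of rank $k$. There is a subtraction-free counting rule for $d_{\lambda^c}(\M)$ whenever $\lambda=[j^k]+\nu$, where $j\geq0$ and $\nu$ has at most two rows, has at most two columns, or is a hook. Consequently there is such a rule for all Schubert coefficients of $\M$ if its rank or its corank is at most three.
\end{theorem*}

We do not obtain a rule for all shapes and all matroids at once; see Section~\ref{sec:open}.

\subsection*{Outline}
Section~\ref{sec:prelim} collects the background. In Section~\ref{sec:identity} we write the Chow class as a weighted sum of Euler characteristics and prove an identity that cuts such sums into products. Section~\ref{sec:tworow} contains the two-row recursion and the tableau rule. Full columns and rank three are treated in Section~\ref{sec:applications}. Section~\ref{sec:open} lists what remains open, and Appendix~\ref{sec:appendix} works out the graphic matroid of $K_4$.

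\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Ribbons and symmetric functions}
We follow \cite[Chapter~7]{EC2} and let $\NN=\{0,1,2,\dots\}$. For $\ba\in\NN^k$ we put $|\ba|=\sum_i a_i$ and $h_\ba=h_{a_1}\cdots h_{a_k}=\sum_\lambda K_{\lambda,\ba}s_\lambda$. A \emph{composition} $\bb$ has positive parts, and $\Des(\bb)$ is its set of proper partial sums. The ribbon Schur function $s_{\rho(\bb)}$ is the generating function of the words $y_1\cdots y_{|\bb|}$ in positive integers with $\{d\mid y_d>y_{d+1}\}=\Des(\bb)$. Sorting words by descent set gives, for $|\ba|>0$,
\begin{equation}\label{eq:hribbon}
  h_\ba\ =\ \sum_{\bb}s_{\rho(\bb)}\,,
\end{equation}
summed over the compositions $\bb$ of $|\ba|$ whose descents are all partial sums of $\ba$.

We write $F\equiv G$ if two symmetric functions agree in two variables $w_1,w_2$. Equivalently, they have the same coefficient of $s_\lambda$ whenever $\lambda$ has at most two rows. Put $\bc_1=(0)$, and $\bc_k=(1,2,\dots,2,1)\in\NN^k$ for $k\geq2$. In a word in the letters $1,2$, every descent is a factor $21$. Deleting these factors shows that, if $\bb$ has $k$ parts,
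\begin{equation}\label{eq:eliminate}
  s_{\rho(\bb)}\ \equiv\
  \begin{cases}
    e_2^{\,k-1}\,h_{\bb-\bc_k}&\text{if }\bb-\bc_k\in\NN^k,\\
    0&\text{otherwise.}
  \end{cases}
\end{equation}

\subsection{Matroids}
Our reference is \cite{Oxl}. Throughout, $E$ is a linearly ordered set of size $n\geq1$. A matroid $\M$ on $E$ has rank function $r_\M$, closure operator $\cl_\M$ and base polytope
\[
  P(\M)=\{x\in\mathbb R^E\mid x(E)=r_\M(E),\ x(S)\leq r_\M(S)\text{ for all }S\subseteq E\},
\]
where $x(S)=\sum_{e\in S}x_e$. Let $B_1|\cdots|B_m$ be an ordered partition of $E$ into nonempty blocks, and put $S_i=B_1\cup\dots\cup B_i$. The \emph{minors of $\M$ along the partition} are the matroids $\M_i=(\M|S_i)/S_{i-1}$ on $B_i$. Their ranks add up to the rank of $\M$.

For loopless $\M$, the sets $I\subseteq E$ such that
\[
  |J|\ \leq\ 2r_\M(J)-1\qquad\text{for all nonempty }J\subseteq I
\]
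are the independent sets of a loopless matroid $\D(\M)$; see \cite[Section~11.1]{Oxl}. It is the diagonal Dilworth truncation $D(\M,\M)$ of \cite{BF24}. For nonempty $S$ we have $\D(\M|S)=\D(\M)|S$ and $r_{\D(\M)}(S)\leq 2r_\M(S)-1$.

\begin{definition}
A matroid $\M$ of rank $k$ is \emph{full} if it is loopless and $\D(\M)$ has rank $2k-1$. In this case $\overline\D(\M)$ denotes the truncation of $\D(\M)$ to rank $2k-2$.
\end{definition}

\subsection{The Chow class}
For a connected matroid $\M$ of rank $k$ on $E$ put
\[
  F(\M)\ =\ \sum_{\lambda\vdash n-1,\ \lambda\subseteq k\times(n-k)} d_{\lambda^c}(\M)\,s_\lambda\,,
\]
and put $F(\M)=0$ if $\M$ is disconnected. In the connected case this is the dual Chow class $\Sc^c(\M)$ of \cite{HSVV}, viewed as a symmetric function. If $n=1$, then $F(\M)=1$. We use the following known facts.
\begin{enumerate}
\item[(F1)] For matroids of a fixed rank on $E$, every linear relation among the indicator functions of the polytopes $P(\M)$ also holds among the $F(\M)$. This is the valuativity of the Chow class \cite{FS}, in the strong form given by \cite{DF}.
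\item[(F2)] $F(\Sn(\bb))=s_{\rho(\bb)}=\sum_\lambda|\SYT_\lambda(\bb)|\,s_\lambda$. For a lattice path matroid $\M$ with $n\geq2$, the function $F(\M)$ is the sum of the $F(\Sn(\bb))$ with $P(\Sn(\bb))\subseteq P(\M)$. See \cite[Sections~2.4 and~4]{HSVV}.
\item[(F3)] The coefficient of $s_\lambda$ in $F(\M^*)$ equals that of $s_{\lambda^t}$ in $F(\M)$ \cite[Section~2.5]{HSVV}. For connected $\M$ with $n\geq2$, the only hook of size $n-1$ in the rectangle is $[n-k,1^{k-1}]$, and its coefficient is $\beta(\M)$ \cite[Theorem~5.1]{Spe}.
\end{enumerate}
Reading off the lower lattice path of a snake on $[n]$ gives, for $1\leq s\leq n-1$,
\begin{equation}\label{eq:snake}
  \min\{x([s])\mid x\in P(\Sn(\bb))\}\ =\ |\{d\in\Des(\bb)\mid d<s\}|\,.
\end{equation}

\subsection{Euler characteristics}
For a real function $f$ on the subsets of $E$, let $\Pos(f)$ be the poset of nonempty proper subsets $S$ with $f(S)>0$. Define
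\[
  \varepsilon(f)\ =\ \sum_{j\geq0}\ \sum_{S_1\subsetneq\dots\subsetneq S_j\text{ in }\Pos(f)}(-1)^j\,.
\]
This is one minus the Euler characteristic of the order complex of $\Pos(f)$. It equals $1$ if the poset is empty and $0$ if it is contractible. Recall that if $\theta$ is an order-preserving self-map of a finite poset with $\theta(S)\leq S$ for all $S$, then the poset is homotopy equivalent to the image of $\theta$ \cite[Corollary~10.12]{Bjo}.

\begin{lemma}\label{lem:super}
Let $f$ be supermodular with $f(\emptyset)=f(E)=0$. Then $\varepsilon(f)=1$ if $f\leq0$, and $\varepsilon(f)=0$ otherwise.
\end{lemma}
\begin{proof}
The first case is clear. In the second, let $Z$ maximize $f$. For $S\in\Pos(f)$ we have $f(S\cap Z)\geq f(S)+f(Z)-f(S\cup Z)>0$. Hence $S\mapsto S\cap Z$ maps $\Pos(f)$ to itself, and its image has the greatest element $Z$.
\end{proof}

Write $f|S$ for the restriction of $f$ to the subsets of $S$. Write $f_{\geq S}$ for the function $U\mapsto f(S\cup U)$ on the subsets of $E\setminus S$.

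\begin{lemma}\label{lem:compare}
If $f\leq f'$, then
\[
  \varepsilon(f)-\varepsilon(f')
  \ =\ \sum_S\varepsilon(f|S)\,\varepsilon(f'_{\geq S})
  \ =\ \sum_S\varepsilon(f'|S)\,\varepsilon(f_{\geq S})\,,
\]
where both sums are over $S\in\Pos(f')\setminus\Pos(f)$.
\end{lemma}
\begin{proof}
Group the chains of $\Pos(f')$ that are not chains of $\Pos(f)$ by their smallest member $S$ outside $\Pos(f)$. The group of $S$ contributes $-\varepsilon(f|S)\varepsilon(f'_{\geq S})$ to $\varepsilon(f')$. Grouping by the largest such member gives the second formula.
\end{proof}

\section{An identity for Chow classes}\label{sec:identity}\noindent
Call a function $g\colon2^E\to\ZZ$ \emph{admissible} if it is nondecreasing and $g(\emptyset)=0$. For such $g$ define
\[
  \ip g\ =\
  \begin{cases}
    \varepsilon\bigl(S\mapsto|S|-g(S)\bigr)&\text{if }g(E)=n-1,\\
    0&\text{otherwise.}
  \end{cases}
\]
Put $(g/S)(U)=g(S\cup U)-g(S)$. As for matroids, the minors of $g$ along an ordered partition are $g_i=(g|S_i)/S_{i-1}$. A matroid $\M$ of rank $k$ and a vector $\ba\in\NN^k$ define the admissible function
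\[
  \ba^\M(S)\ =\ a_1+\dots+a_{r_\M(S)}\,.
\]
If we split $\ba$ into consecutive pieces $\ba_{(i)}$ whose lengths are the ranks of the $\M_i$, then
\begin{equation}\label{eq:minors}
  (\ba^\M)_i\ =\ (\ba_{(i)})^{\M_i}\,.
\end{equation}

\subsection{Two expansions}
The first formula below is the signed expansion into snakes that valuativity provides, in the spirit of \cite{DF,HSVV}. The second says that the ribbons may be replaced by products of complete symmetric functions. Our recursion comes from comparing the two.

\begin{proposition}\label{prop:expansions}
Let $\M$ be a matroid of rank $k$ on $E$. If $n\geq2$, then
\begin{equation}\label{eq:exact}
  F(\M)\ =\ \sum_{\bb}\ip{\bb^\M}\,s_{\rho(\bb)}\,,
\end{equation}
summed over the compositions of $n-1$ with $k$ parts. For all $n\geq1$,
\begin{equation}\label{eq:marked}
  F(\M)\ =\ \sum_{\ba\in\NN^k}\ip{\ba^\M}\,h_\ba\,.
\end{equation}
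\end{proposition}
\begin{proof}
The cases $n=1$ and $k=0$ are immediate, so let $n\geq2$ and $k\geq1$. Fix $A\in\NN^E$ with $k'=k-A(E)\geq1$. For $x\in P(\U_{k',n})$, Lemma~\ref{lem:super} gives
\begin{equation}\label{eq:indicator}
  \mathbf 1\bigl[x+A\in P(\M)\bigr]
  =\sum_{\emptyset\subsetneq S_1\subsetneq\dots\subsetneq S_j\subsetneq E}(-1)^j\,
  \mathbf 1\bigl[x(S_i)+A(S_i)>r_\M(S_i)\text{ for all }i\bigr].
\end{equation}
We apply (F1) to this relation. For $A=0$ the left side yields $F(\M)$. For $A\neq0$ it is zero or the indicator function of the polytope of a matroid with a loop, so it yields $0$.

Now fix a chain on the right, and enumerate $E$ as $z_1,\dots,z_n$ so that each $S_i$ is an initial segment. The weak versions of the inequalities cut out the empty set or the polytope $Q$ of a lattice path matroid. Making them strict changes the indicator function by an integer combination of faces of $Q$ of dimension less than $n-1$. These faces belong to disconnected matroids. By (F2) and \eqref{eq:snake}, the chain therefore contributes $(-1)^j\sum_\bb s_{\rho(\bb)}$, where $\bb$ ranges over the compositions of $n-1$ with $k'$ parts such that
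\begin{equation}\label{eq:condition}
  |\{d\in\Des(\bb)\mid d<|S_i|\}|+A(S_i)\ \geq\ r_\M(S_i)\qquad\text{for all }i.
\end{equation}
Add $A(z_p)$ copies of $p-1$ to $\Des(\bb)$, for each $p$. The result is a multiset of $k-1$ elements of $\{0,\dots,n-1\}$. It consists of the first $k-1$ partial sums of a unique $\ba\in\NN^k$ with $|\ba|=n-1$. Condition \eqref{eq:condition} says that at least $r_\M(S_i)$ of these elements are smaller than $|S_i|$. This is equivalent to $\ba^\M(S_i)<|S_i|$. Note that both statements hold if $r_\M(S_i)=0$, and both fail if $r_\M(S_i)=k$.

Taking $A=0$ and summing over chains proves \eqref{eq:exact}. For \eqref{eq:marked} we also sum over all $A$. Given the chain and $\ba$, the composition $\bb$ can be any of those in \eqref{eq:hribbon}, and it determines $A$. The corresponding ribbons thus add up to $h_\ba$.
\end{proof}

\subsection{Cuttings}
\begin{definition}\label{def:cutting}
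The \emph{cuttings} of a matroid $\N$ on $E$, and their ordered lists of \emph{blocks}, are defined recursively. If $\N$ has rank $0$, it has one cutting, with the single block $E$. Otherwise let $e$ be the smallest element that is not a loop. A cutting of $\N$ then consists of
\begin{itemize}
\item a set $S\subseteq E\setminus e$ with $e\in\cl_\N(S)$,
\item a cutting of $(\N/e)|S$, and
\item a cutting of $\N/S$.
\end{itemize}
Its blocks are those of the first of these cuttings followed by those of the second. We write $\Cut(\N)$ for the set of cuttings of $\N$, which may be empty.
\end{definition}

By induction, a cutting of a matroid of rank $s$ partitions $E$ into $s+1$ blocks.

\begin{lemma}\label{lem:onecut}
Let $e$ be a nonloop of $\N$. Put $u(S)=1$ if $e\in\cl_\N(S)$, and $u(S)=0$ otherwise. For every admissible $g$,
\[
  \ip{u+g}\ =\ \sum_{S\subseteq E\setminus e,\ e\in\cl_\N(S)}\ip{g|S}\,\ip{g/S}\,.
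\]
\end{lemma}
\begin{proof}
Both sides vanish unless $g(E)=n-2$. Assume this, so that $n\geq2$. Put
\[
  f(S)=|S|-u(S)-g(S),\qquad f'(S)=|S\setminus e|-g(S).
\]
The poset $\Pos(f')$ contains $E\setminus e$ but not $\{e\}$. As $g$ is nondecreasing, $S\mapsto S\setminus e$ maps it to itself. Hence it is contractible, and $\varepsilon(f')=0$.

The difference $f'-f$ is the indicator function of the sets $S$ in the claimed sum. Such a set lies in $\Pos(f')\setminus\Pos(f)$ exactly when $g(S)=|S|-1$. In that case $\varepsilon(f'|S)=\ip{g|S}$. Moreover $f_{\geq S}(U)=|U|-(g/S)(U)$, so $\varepsilon(f_{\geq S})=\ip{g/S}$. If $g(S)\neq|S|-1$, then $\ip{g|S}=0$. The second formula of Lemma~\ref{lem:compare} finishes the proof.
\end{proof}

\begin{theorem}\label{thm:cut}
Let $\N$ be a matroid on $E$ and let $g$ be admissible. Then
\begin{equation}\label{eq:cutg}
  \ip{r_\N+g}\ =\ \sum_{C\in\Cut(\N)}\prod_i\ip{g_i}\,.
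\end{equation}
Consequently, every matroid $\M$ of rank $k$ on $E$ satisfies
\begin{equation}\label{eq:cutF}
  \sum_{\ba\in\NN^k}\ip{r_\N+\ba^\M}\,h_\ba\ =\ \sum_{C\in\Cut(\N)}\prod_iF(\M_i)\,.
\end{equation}
In both formulas the minors are taken along the blocks of $C$.
\end{theorem}
\begin{proof}
We prove \eqref{eq:cutg} by induction on the rank of $\N$, rank $0$ being trivial. Let $e$ be the smallest nonloop, and let $u$ be as in Lemma~\ref{lem:onecut}. Then $r_\N=u+r'$, where $r'(U)=r_\N(U\cup e)-1$ is admissible. If $e\in\cl_\N(S)\setminus S$, then $r'|S$ is the rank function of $(\N/e)|S$, and $r'/S$ is that of $\N/S$. Lemma~\ref{lem:onecut} gives
\[
  \ip{r_\N+g}\ =\ \sum_S\ip{r_{(\N/e)|S}+g|S}\,\ip{r_{\N/S}+g/S}\,,
\]
and the induction hypothesis applies to both factors. For \eqref{eq:cutF}, take $g=\ba^\M$ and use \eqref{eq:minors} and \eqref{eq:marked}.
\end{proof}

\section{The two-row part of the Chow class}\label{sec:tworow}\noindent
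The goal of this section is the following recursion and the counting rule that it implies.

\begin{theorem}\label{thm:recursion}
Let $\M$ be a matroid of rank $k\geq2$. If $\M$ is not full, then $F(\M)\equiv0$. If $\M$ is full, then
\[
  F(\M)\ \equiv\ e_2^{\,k-1}\sum_{C\in\Cut(\overline\D(\M))}\ \prod_{i=1}^{2k-1}F(\M_i)\,,
\]
where $\M_1,\dots,\M_{2k-1}$ are the minors of $\M$ along the blocks of $C$.
\end{theorem}

\begin{example}
For $\M=\U_{2,4}$ we have $\overline\D(\M)=\U_{2,4}$. The cuttings along which all minors are connected have blocks $3|24|1$ and $4|23|1$. In both, the minors are a coloop, a copy of $\U_{1,2}$ and a loop. Thus $F(\U_{2,4})\equiv 2e_2h_1\equiv2s_{[2,1]}$.
\end{example}

Combining \eqref{eq:exact} with \eqref{eq:eliminate} gives, for every matroid of rank $k\geq2$,
\begin{equation}\label{eq:shifted}
  F(\M)\ \equiv\ e_2^{\,k-1}\sum_{\ba\in\NN^k}\ip{\bc_k^\M+\ba^\M}\,h_\ba\,.
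\end{equation}
This resembles the left side of \eqref{eq:cutF}, but $\bc_k^\M$ is in general not a rank function. We will replace it by the rank function of $\overline\D(\M)$. Each resulting error term will have as a factor the two-row part of a matroid that is not full.

We therefore prove the vanishing statement first. The next two lemmas are closely related to the activity formula of Berget and Fink \cite[Section~6]{BF24}, and the second also reflects the positivity of tautological Chern classes \cite{BEST}. We give direct proofs.

\begin{lemma}\label{lem:count}
Let $\M$ be loopless of rank $k$, with $n\geq2$. The value of $F(\M)$ in two variables at $w_1=w_2=1$ is the number of independent sets of size $2k-1$ in $\D(\M)$.
\end{lemma}
\begin{proof}
Expand \eqref{eq:exact} as a sum over chains $S_1\subsetneq\dots\subsetneq S_j$. Fix a chain, and enumerate $E$ as $z_1,\dots,z_n$ so that each $S_i$ is an initial segment. Up to the sign $(-1)^j$, the chain contributes the number of words $y\in\{1,2\}^{n-1}$ with $k-1$ descents, of which at least $r_\M(S_i)$ are smaller than $|S_i|$ for each $i$.

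Put $y_0=1$, $y_n=2$ and $I=\{z_p\mid y_{p-1}\neq y_p\}$. This is a bijection from words with $k-1$ descents to subsets of size $2k-1$. The number of descents smaller than $|S_i|$ is $\lfloor|I\cap S_i|/2\rfloor$, so the condition becomes $|I\cap S_i|\geq2r_\M(S_i)$. The value of $F(\M)$ is therefore
\[
  \sum_{|I|=2k-1}\varepsilon\bigl(S\mapsto|I\cap S|+|S|/n-2r_\M(S)\bigr).
\]
By Lemma~\ref{lem:super}, the summand is $1$ if $|I\cap S|\leq2r_\M(S)-1$ for all nonempty $S$, and it is $0$ otherwise.
\end{proof}

\begin{lemma}\label{lem:monomial}
For every matroid $\M$, the coefficient of each monomial $w_1^pw_2^{p'}$ in $F(\M)$ is nonnegative.
\end{lemma}
\begin{proof}
For matroids $\N,\N'$ of ranks $s,s'$ on $E$, put
\[
  \gamma_{p,p'}(\N,\N')\ =\ \sum\ip{\ba^{\N}+(\ba')^{\N'}}\,,
\]
summed over $\ba\in\NN^s$ and $\ba'\in\NN^{s'}$ with $|\ba|=p$ and $|\ba'|=p'$. By \eqref{eq:marked}, the coefficient in question is $\gamma_{p,p'}(\M,\M)$. We show $\gamma_{p,p'}(\N,\N')\geq0$ by induction on $n+s+s'$. If $p=p'=0$, the value is $1$ for $n=1$ and $0$ otherwise. By symmetry we may assume $p>0$. We may also assume $s>0$, since otherwise the sum is empty.

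Choose a nonloop $e$ of $\N$, and let $u$ be as in Lemma~\ref{lem:onecut}. Let $\N_0$ be $\N/e$ with $e$ added back as a loop, so that $r_{\N_0}=r_\N-u$. On any maximal chain of subsets of $E$ we have $u=\mathbf 1[r_\N\geq i]$ for some $i\in[s]$. On this chain, $\ba^\N$ can be rewritten as follows. If $a_i=0$, it equals $\tilde\ba^{\N_0}$, where $\tilde\ba$ omits the $i$th entry. If $a_i>0$, it equals $u+\tilde\ba^{\N}$, where $\tilde\ba$ has the $i$th entry lowered by one. Hence the two multisets of functions
\[
  \{\ba^\N\mid|\ba|=p\}\qquad\text{and}\qquad
  \{\tilde\ba^{\N_0}\mid|\tilde\ba|=p\}\sqcup\{u+\tilde\ba^\N\mid|\tilde\ba|=p-1\}
\]
have the same restriction to every maximal chain.

The number $\ip g$ is a sum over chains, and each term depends only on the values of $g$ on that chain and on $E$. So we may replace the first multiset by the second in the definition of $\gamma_{p,p'}$. Lemma~\ref{lem:onecut} and \eqref{eq:minors} then give
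\[
  \gamma_{p,p'}(\N,\N')=\gamma_{p,p'}(\N_0,\N')
  +\sum_{S}\sum_{t,t'}\gamma_{t,t'}(\N|S,\N'|S)\,\gamma_{p-1-t,\,p'-t'}(\N/S,\N'/S),
\]
with $S$ as in that lemma. All terms on the right are nonnegative by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recursion}]
Suppose that $\M$ is not full. If it has a loop, it is disconnected and $F(\M)=0$. If it is loopless, Lemmas~\ref{lem:count} and~\ref{lem:monomial} show that $F(\M)\equiv0$.

Now let $\M$ be full, and put $\N=\overline\D(\M)$. For $\ba\in\NN^k$ with $|\ba|=n-2k+1$ define
\[
  f_\ba(S)=|S|-\bc_k^\M(S)-\ba^\M(S),\qquad
  f'_\ba(S)=|S|-r_\N(S)-\ba^\M(S).
\]
By \eqref{eq:shifted} and \eqref{eq:cutF}, it suffices to prove $\sum_\ba\bigl(\varepsilon(f_\ba)-\varepsilon(f'_\ba)\bigr)h_\ba\equiv0$. For nonempty $S$ we have
\[
  \bc_k^\M(S)\ =\ \min\{2r_\M(S)-1,\,2k-2\}\ \geq\ r_\N(S).
\]
Thus $f_\ba\leq f'_\ba$, and Lemma~\ref{lem:compare} turns our sum into
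\begin{equation}\label{eq:error}
  \sum_{\emptyset\subsetneq S\subsetneq E}\ \ \sum_{\ba:\ f_\ba(S)\leq0<f'_\ba(S)}
  \varepsilon(f_\ba|S)\;\varepsilon\bigl((f'_\ba)_{\geq S}\bigr)\;h_\ba\,.
\end{equation}

\emph{Step 1: the sets that occur.} The matroid $\N$ is a proper truncation, so it has no coloops. Every proper subset $S$ therefore has smaller nullity than $E$, that is, $|S|-r_\N(S)\leq n-2k+1$. If $S$ spans $\M$, this says $f'_\ba(S)\leq0$. Hence every $S$ that occurs in \eqref{eq:error} has rank $\ell=r_\M(S)$ with $1\leq\ell\leq k-1$. It follows that $\bc_k^\M(S)=2\ell-1$ and $r_\N(S)=r_{\D(\M)}(S)$. With $j=-f_\ba(S)$, the condition on $\ba$ reads
\begin{equation}\label{eq:deficient}
  0\ \leq\ j\ <\ 2\ell-1-r_{\D(\M)}(S)\,.
\end{equation}
Since $r_{\D(\M)}(S)\geq1$, this forces $\ell\geq2$.

Fix $S$, an integer $j$ satisfying \eqref{eq:deficient}, and the entries $a_{\ell+1},\dots,a_k$. The remaining vector $\bar\ba=(a_1,\dots,a_\ell)$ ranges over all elements of $\NN^\ell$ with $|\bar\ba|=|S|+j-2\ell+1$. The function $(f'_\ba)_{\geq S}$ is the same for all of these. It is thus enough to show
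\begin{equation}\label{eq:goal}
  \sum_{\bar\ba}\varepsilon(f_\ba|S)\,h_{\bar\ba}\ \equiv\ 0\,.
\end{equation}

\emph{Step 2: an auxiliary matroid.} Let $\M'$ be obtained from $\M|S$ by freely adding a set $X$ of $j$ new elements. It is loopless of rank $\ell$, and
\[
  r_{\M'}(U\cup J)=\min\{\ell,\ r_\M(U)+|J|\}\qquad\text{for }U\subseteq S,\ J\subseteq X.
\]
The vector $\bb=\bc_\ell+\bar\ba$ is a composition of $|S\cup X|-1$. We claim that
\begin{equation}\label{eq:claim}
  \varepsilon(f_\ba|S)\ =\ \ip{\bb^{\M'}}\,.
\end{equation}
Put $\varphi(V)=|V|-\bb^{\M'}(V)$ for $V\subseteq S\cup X$. No member of $\Pos(\varphi)$ spans $\M'$. So if $U\cup J\in\Pos(\varphi)$, its rank is $r_\M(U)+|J|<\ell$. All parts of $\bb$ are positive, and hence $\varphi(U)\geq\varphi(U\cup J)>0$. In particular $U\neq\emptyset$. The map $U\cup J\mapsto U$ shows that $\Pos(\varphi)$ is homotopy equivalent to
\[
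  \{U\subseteq S\mid r_\M(U)<\ell,\ \varphi(U)>0\}.
\]
This poset is $\Pos(f_\ba|S)$. Indeed, $\varphi$ and $f_\ba$ agree on subsets of $S$ of rank less than $\ell$, because $\bc_\ell$ and $\bc_k$ share their first $\ell-1$ entries. Subsets $U\subseteq S$ of rank $\ell$ satisfy $f_\ba(U)\leq f_\ba(S)\leq0$. This proves \eqref{eq:claim}.

\emph{Step 3: vanishing.} By \eqref{eq:claim} and by \eqref{eq:shifted} applied to $\M'$,
\[
  e_2^{\,\ell-1}\sum_{\bar\ba}\varepsilon(f_\ba|S)\,h_{\bar\ba}\ \equiv\ F(\M')\,.
\]
The rank of $\D(\M')$ is at most $r_{\D(\M)}(S)+j$, which is less than $2\ell-1$ by \eqref{eq:deficient}. So $\M'$ is not full, and $F(\M')\equiv0$ by the first part of the theorem. Cancelling $(w_1w_2)^{\ell-1}$ gives \eqref{eq:goal}.
\end{proof}

\begin{remark}
The deletion of all descents of a binary word, used in \eqref{eq:eliminate}, is known as \emph{10-elimination} in the theory of box-ball systems \cite{YYT}. Iterating it produces the rigged configurations that count two-row tableaux \cite{KS}. Theorem~\ref{thm:recursion} is modelled on one step of that procedure.
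\end{remark}

\subsection{A tableau interpretation}
We now unwind the recursion.

\begin{definition}\label{def:reduction}
The \emph{reductions} of a matroid $\M$ of rank $k$ on $E$, and their ordered lists of blocks, are defined recursively.
\begin{enumerate}
\item If $\M$ is a single loop or is isomorphic to $\U_{1,n}$, it has one reduction, with the single block $E$.
\item If $k\geq2$ and $\M$ is full, a reduction consists of a cutting of $\overline\D(\M)$ and a reduction of each minor $\M_1,\dots,\M_{2k-1}$ of $\M$ along that cutting. Its blocks are the blocks of these $2k-1$ reductions, in order.
\item In all other cases $\M$ has no reductions.
\end{enumerate}
\end{definition}

The recursion terminates because each $\M_i$ has fewer elements than $\M$. Every minor of $\M$ along the blocks of a reduction $R$ is a single loop or a uniform matroid of rank one. There are exactly $k$ of the second kind, say of sizes $m_1,\dots,m_k$. For $k\geq1$ and $n\geq2$ we put
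\[
  \bb(R)=(m_1-1,\dots,m_k-1)+\bc_k,\qquad q(R)=\tfrac12\bigl(n-1-|\bb(R)|\bigr).
\]
Then $\bb(R)$ is a composition with $k$ parts.

\begin{theorem}\label{thm:rule}
Let $\M$ be a connected matroid of rank $k$ on $n\geq2$ elements. Then $q(R)\in\NN$ for every reduction $R$ of $\M$, and
\[
  F(\M)\ \equiv\ \sum_R e_2^{\,q(R)}\,s_{\rho(\bb(R))}\,.
\]
Hence, for every partition $\lambda=[\lambda_1,\lambda_2]$ of $n-1$ contained in $k\times(n-k)$,
\[
  d_{\lambda^c}(\M)\ =\ \sum_{R}\bigl|\SYT_{[\lambda_1-q(R),\,\lambda_2-q(R)]}(\bb(R))\bigr|\,,
\]
where terms with $q(R)>\lambda_2$ are zero.
\end{theorem}
\begin{proof}
For a reduction $R$ of any matroid, let $p(R)$ be the sum of the numbers $k'-1$ over all uses of case (2) in $R$, where $k'$ is the rank of the matroid to which that case is applied. We claim that every matroid satisfies
\[
  F(\M)\ \equiv\ \sum_Re_2^{\,p(R)}\,h_{m_1-1}\cdots h_{m_k-1}\,.
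\]
In case (1) this says that $F=1$ for a loop and $F(\U_{1,n})=h_{n-1}$. In case (2) it follows from Theorem~\ref{thm:recursion} by induction on $n$. In case (3), the matroid is disconnected, or it has rank at least two and is not full. Either way $F(\M)\equiv0$.

For $\M$ as in the statement we have $p(R)\geq k-1$, and counting degrees gives $q(R)=p(R)-k+1$. The first formula now follows from \eqref{eq:eliminate}. The second follows from (F2) and from $e_2s_{[\mu_1,\mu_2]}\equiv s_{[\mu_1+1,\mu_2+1]}$.
\end{proof}

By (F3), applying the theorem to $\M^*$ gives the rule for shapes with at most two columns.

\begin{remark}
Each choice of a set $S$ in Definition~\ref{def:cutting} increases the number of blocks by one. A reduction is therefore specified by at most $n-1$ subsets of $E$. A set $I$ is independent in $\D(\M)$ if and only if, for each $e\in I$, the set $I$ together with a parallel copy of $e$ is a union of two independent sets. This can be tested by matroid partition \cite{Edm}. So, given a rank oracle for $\M$, one can check in polynomial time whether a pair $(R,T)$ is counted in Theorem~\ref{thm:rule}. The two-row coefficients thus lie in $\#\mathsf P$ relative to the rank oracle.
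\end{remark}

\section{Applications}\label{sec:applications}

\subsection{Removing full columns}
Define the \emph{$j$-fold cuttings} of $\M$ as follows. The only $0$-fold cutting has the single block $E$. For $j\geq1$, a $j$-fold cutting consists of a cutting of $\M$ itself and a $(j-1)$-fold cutting of each minor of $\M$ along it. The blocks are concatenated as before.

\begin{theorem}\label{thm:columns}
Let $\M$ be a connected matroid of rank $k$ on $n$ elements. Let $\lambda=[j^k]+\nu$ be a partition of $n-1$ contained in $k\times(n-k)$, where $\nu$ is a partition. Then $d_{\lambda^c}(\M)$ is the coefficient of $s_\nu$ in
\[
  \sum_C\prod_iF(\M_i)\,,
\]
where $C$ ranges over the $j$-fold cuttings of $\M$ and the $\M_i$ are the minors along $C$.
\end{theorem}
\begin{proof}
Put $F_j(\M)=\sum_{\ba\in\NN^k}\ip{j\,r_\M+\ba^\M}h_\ba$. In $k$ variables we have $s_\lambda=(x_1\cdots x_k)^js_\nu$. So $K_{\lambda,\ba+(j,\dots,j)}=K_{\nu,\ba}$, and $K_{\lambda,\ba}=0$ if some entry of $\ba\in\NN^k$ is less than $j$. By \eqref{eq:marked},
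\[
  d_{\lambda^c}(\M)\ =\ \sum_\ba K_{\lambda,\ba}\ip{\ba^\M}\ =\ \sum_\ba K_{\nu,\ba}\ip{j\,r_\M+\ba^\M}\,,
\]
which is the coefficient of $s_\nu$ in $F_j(\M)$. For $j\geq1$ and any matroid $\M$, apply \eqref{eq:cutg} with $\N=\M$ and $g=(j-1)r_\M+\ba^\M$. Together with \eqref{eq:minors} it gives
\[
  F_j(\M)\ =\ \sum_{C\in\Cut(\M)}\prod_iF_{j-1}(\M_i)\,.
\]
Since $F_0=F$, the result follows by induction on $j$.
\end{proof}

\subsection{Further shapes and matroids of rank three}
\begin{corollary}\label{cor:shapes}
In the setting of Theorem~\ref{thm:columns},
\begin{equation}\label{eq:LR}
  d_{\lambda^c}(\M)\ =\ \sum_C\ \sum_{\nu^1,\dots,\nu^m}c^{\nu}_{\nu^1,\dots,\nu^m}\ \prod_{i=1}^m d_{(\nu^i)^c}(\M_i)\,.
\end{equation}
Here $C$ ranges over the $j$-fold cuttings whose minors $\M_1,\dots,\M_m$ are all connected, $\nu^i$ ranges over the shapes for $\M_i$, and $c^{\nu}_{\nu^1,\dots,\nu^m}$ is the coefficient of $s_\nu$ in $s_{\nu^1}\cdots s_{\nu^m}$.

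If $\nu$ has at most two rows, has at most two columns, or is a hook, then every factor on the right has a counting rule. In particular, all Schubert coefficients of a connected matroid of rank or corank at most three have a subtraction-free counting rule.
\end{corollary}
\begin{proof}
Formula \eqref{eq:LR} restates Theorem~\ref{thm:columns}. The numbers $c^{\nu}_{\nu^1,\dots,\nu^m}$ count Littlewood--Richardson tableaux and vanish unless each $\nu^i\subseteq\nu$. Each of the three conditions on $\nu$ is therefore inherited by the $\nu^i$. One-element minors contribute the factor $1$. For the other minors we use Theorem~\ref{thm:rule} for $\M_i$ in the first case and for $\M_i^*$ in the second. In the third case the factor is $\beta(\M_i)$ by (F3), which counts bases of internal activity one and external activity zero.

If $k\leq2$, every shape has at most two rows. If $k=3$, every shape has the form $[\lambda_3^3]+[\lambda_1-\lambda_3,\lambda_2-\lambda_3]$. Corank at most three follows by duality.
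\end{proof}

This covers, for instance, the Fano matroid, the non-Pappus matroid and every finite projective plane.

\section{Open problems}\label{sec:open}

\subsection{Shapes with three rows}
Theorem~\ref{thm:cut} holds in any number of variables. The factorization \eqref{eq:eliminate} does not, and this is where our argument stops.

\begin{problem}
Find a counting rule for $d_{\lambda^c}(\M)$ that is valid for all matroids and all shapes.
\end{problem}

The smallest cases not covered by Corollary~\ref{cor:shapes} and its dual are the shapes $[3,3,1]$ and $[3,2,2]$ in rank four on eight elements.

\subsection{A bijection}
For a lattice path matroid, Theorem~\ref{thm:rule} and the rule of \cite{HSVV} count different objects.

\begin{problem}
Construct an explicit injection from the pairs $(R,T)$ of Theorem~\ref{thm:rule} to the standard Young tableaux of shape $\lambda$ with $k-1$ descents, whose image for a lattice path matroid is the set described in \cite{HSVV}.
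\end{problem}

\appendix
\section{Computing the Chow class of \texorpdfstring{$K_4$}{K4}}\label{sec:appendix}\noindent
Let $\M$ be the graphic matroid of $K_4$, with triangles $123$, $145$, $246$ and $356$. Here $n=6$ and $k=3$.

We have $\D(\M)=\U_{5,6}$ and $\overline\D(\M)=\U_{4,6}$. Three cuttings of $\U_{4,6}$ give only connected minors of $\M$. Their blocks are
\[
  6|5|3|24|1,\qquad 5|4|36|2|1,\qquad 6|4|35|2|1.
\]
Each is already a reduction, with $(m_1,m_2,m_3)=(1,1,2)$. Thus $\bb(R)=(1,2,2)$ and $q(R)=0$. Exactly one tableau of shape $[3,2]$ has descent set $\{1,3\}$, so $s_{[3,2]}$ has coefficient $3$.

The other two shapes have a full first column. The cuttings of $\M$ itself with connected minors have blocks
\[
  3|56|24|1,\qquad 6|35|24|1,\qquad 356|4|2|1.
\]
They contribute $h_1^2+h_1^2+e_2=2s_{[2]}+3s_{[1,1]}$. Theorem~\ref{thm:columns} now gives
\[
  \Sc^c(\M)\ =\ 3s_{[3,2]}+2s_{[3,1,1]}+3s_{[2,2,1]}\,,
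\]
in agreement with the formula for sparse paving matroids in \cite{Ham}.

Every ribbon Schur function with five boxes and three rows contains $s_{[3,1,1]}$ once and $s_{[3,2]}$ at most once. So $\Sc^c(\M)$ is not a nonnegative combination of classes of snakes of rank three. In particular, the congruence in Theorem~\ref{thm:rule} cannot be strengthened to an equality.

\end{document}
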